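# A short proof of the Bello–Yakubovich similarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bello-Burguet and Yakubovich proved that a Hilbert space operator $T$ of spectral radius at most one is similar to a contraction if $\sum\alpha_nT^{*n}T^n\ge0$, where $\alpha(t)=(1-t)f(t)$ and $f$ is positive on $[0,1]$ and satisfies a summability condition. We give a half-page, self-contained proof with an explicit similarity. It uses no Banach algebra of functions and no factorization of polynomials. By a separate argument, we show that positivity on $[0,1]$ can be weakened to $f(1)>0$.

## 1. Introduction

Let $T$ be a bounded operator on a complex Hilbert space $H$, with spectral radius $r(T)$. For a power series $g(t)=\sum g_nt^n$ with real coefficients, write
$$g[T]=\sum_{n\ge0}g_nT^{*n}T^n .$$

**Theorem 1** (Bello-Burguet and Yakubovich [2, Theorem 1.1]). *Let $r(T)\le1$, and let $f(t)=\sum f_kt^k$ have real coefficients with*
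$$\sum_{k\ge0}|f_k|\,(1+\|T^k\|^2)<\infty .$$
*Put $\alpha(t)=(1-t)f(t)$. If $f>0$ on $[0,1]$ and $\alpha[T]\ge0$, then $T$ is similar to a contraction.*

**Earlier proofs.** The proof in [2] constructs a nonzero series $g$ such that both $g$ and $gf$ have nonnegative coefficients. It has four parts.

1. A polynomial approximating $f$ is factored according to its negative, positive and nonreal roots.
2. A multiplier is built for each factor. For a pair of conjugate roots this is done by repeated squaring.
3. The negative coefficients in the tail of $f$ are collected in an auxiliary function, which is inverted in a weighted Wiener algebra.
4. A composition rule for the functional calculus on that algebra transfers the result to $T$.

Abadias, Bello and Yakubovich [1, Theorem 1.1] weakened the summability condition and allowed other factors in place of $1-t$. Their proof follows the same scheme in a different Banach algebra. These are the only earlier proofs I know.

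**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It rests on two observations.

- The tail of $f$ can be discarded at the outset by one operator inequality. This removes parts 3 and 4.
- For the remaining polynomial, one can write down a multiplier directly, by letting the ratios of consecutive coefficients increase slowly. This removes parts 1 and 2.

Beyond elementary facts about positive operators, the proof uses only the spectral radius formula. Section 3 shows that the same construction also proves the generalization in [1].

Section 4, which is not needed for Theorem 1, proves the following strengthening. To my knowledge it is new.

**Theorem 2.** *Theorem 1 remains true if "$f>0$ on $[0,1]$" is replaced by "$f(1)>0$".*

The case $f(t)=t^m$, that of $m$-quasicontractions, is due to Cassier and Suciu [3].

**Borrowed ideas.** From [2] I keep the lowered Taylor polynomial and the plan of renorming by a positive combination of the operators $T^{*n}f[T]T^n$. Renorming by sums along orbits goes back to Rota [7]. Reading the coefficients of a product as approximate values of one factor is the idea behind Pólya's theorem on positive forms [6]. No result of these papers is used in the proofs.

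## 2. Proof of Theorem 1

Put $A=f[T]$. Then $A$ is self-adjoint and $A-T^*AT=\alpha[T]\ge0$. It suffices to find a bounded operator $P\ge cI$, with $c>0$, such that $T^*PT\le P$, because then $P^{1/2}TP^{-1/2}$ is a contraction.

**Step 1: truncation.** Let $\varepsilon=\frac13\min_{[0,1]}f$. Choose $d\ge1$ with $\sum_{k>d}|f_k|(1+\|T^k\|^2)\le\varepsilon$, and put
$$p(t)=\sum_{k=0}^dp_kt^k:=\sum_{k=0}^df_kt^k-\varepsilon .$$
Then $p\ge\varepsilon$ on $[0,1]$, and
$$A-p[T]=\varepsilon I+\sum_{k>d}f_kT^{*k}T^k\ge0. \tag{1}$$
Fix $\rho>1$ such that $p>0$ on $[0,\rho]$.

**Step 2: weights.** The continuous function
$$F(x_1,\dots,x_d)=p_0+p_1x_1+p_2x_1x_2+\dots+p_dx_1\cdots x_d$$
satisfies $F(t,\dots,t)=p(t)$, so it is positive on the diagonal of the cube $[0,\rho]^d$. By compactness, there is $\delta>0$ such that $F>0$ at every point of the cube whose consecutive coordinates differ by at most $\delta$. Put
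$$s_n=\min(n\delta,\rho),\qquad w_n=\frac1{s_1s_2\cdots s_n}\qquad(n\ge0),$$
so that $s_0=0$ and $w_0=1$. For $n<0$ put $s_n=w_n=0$. Then $w_{n-1}=s_nw_n$ for every integer $n$, and hence
$$c_n:=\sum_{k=0}^dp_kw_{n-k}=w_n\,F(s_n,s_{n-1},\dots,s_{n-d+1})>0\qquad(n\ge0). \tag{2}$$

**Step 3: summation.** Since $w_n=O(\rho^{-n})$ and $r(T)\le1$, we have $\sum w_n\|T^n\|^2<\infty$. So all the series below converge absolutely in norm. Define
$$P=\sum_{n\ge0}w_nT^{*n}AT^n .$$
Then
$$P-T^*PT=\sum_{n\ge0}w_nT^{*n}\alpha[T]\,T^n\ge0,$$
and by (1) and (2),
$$P\ \ge\ \sum_{n\ge0}w_nT^{*n}p[T]\,T^n\ =\ \sum_{n\ge0}c_nT^{*n}T^n\ \ge\ c_0I .$$
This proves Theorem 1. ∎

## 3. Remarks on the construction

### 3.1. The factorization lemma is bypassed

The proof never produces a series $g$ for which $gf$ has nonnegative coefficients. In general, geometrically decaying weights cannot do so.

For example, $f(t)=2-\sum_{k\ge1}t^k/k^2$ is positive on $[0,1]$. If $g_0=1$ and both $g$ and $gf$ have nonnegative coefficients, then $g_n\ge1/(2n^2)$ for all $n\ge1$. Thus the multiplier in [1, 2] has to be adapted to the tail of $f$, and its summability against the powers of $T$ needs a separate argument. Inequality (1) avoids both tasks.

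### 3.2. The theorem of Abadias, Bello and Yakubovich

The same construction proves [1, Theorem 1.1].

**Proposition 3.** *Let $r(T)\le1$, and let $f$ and $\beta$ be power series with real coefficients. Suppose that $\sum|f_k|<\infty$ and $f>0$ on $[0,1]$. Suppose also that $\sum|f_k|T^{*k}T^k$ converges in norm and $\sum|\beta_j|T^{*j}T^j$ converges strongly. If $(\beta f)[T]\ge0$, then $T$ is similar to an operator $S$ with $\beta[S]\ge0$.*

*Proof.* In Step 1, choose $d$ so that $\sum_{k>d}|f_k|\le\varepsilon$ and $\sum_{k>d}|f_k|T^{*k}T^k\le\varepsilon I$. Then (1) and (2) hold as before, so $P\ge c_0I$.

The convergence assumptions give a constant $M$ such that
$$\sum_{j,k}|\beta_j||f_k|\,\|T^{j+k}h\|^2\le M\|h\|^2\qquad(h\in H).$$
Since $\sum w_n\|T^n\|^2<\infty$, the following triple sum converges absolutely:
$$\sum_j\beta_j\|P^{1/2}T^jh\|^2=\sum_{n,j,k}w_n\beta_jf_k\|T^{n+j+k}h\|^2=\sum_nw_n\big\langle(\beta f)[T]\,T^nh,T^nh\big\rangle\ge0 .$$
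Take $S=P^{1/2}TP^{-1/2}$. ∎

### 3.3. The defect operator

The operator $P$ also gives the estimate on which the functional model of [2] is built, by the same computation as there. In the setting of Theorem 1, put $D=\alpha[T]^{1/2}$. Evaluate the formula for $P-T^*PT$ at $T^jh$ and sum over $j\ge0$. All terms are nonnegative, and we get
$$\langle Ph,h\rangle=\sum_{n\ge0}(w_0+\dots+w_n)\|DT^nh\|^2+\lim_{n\to\infty}\langle PT^nh,T^nh\rangle .$$
The coefficients lie between $1$ and $\sum w_n<\infty$. Hence $\sum_n\|DT^nh\|^2+\limsup_n\|T^nh\|^2$ is bounded above and below by positive multiples of $\|h\|^2$. In the terminology of [2], $D$ is an abstract defect operator for $T$.

## 4. Positivity at one point suffices

Theorem 2 needs a different construction. Indeed, if $f(\lambda)=0$ for some $\lambda\in[0,1)$, then $T=\sqrt\lambda\,I$ has $A=f[T]=0$, so no combination of the operators $T^{*n}AT^n$ is invertible.

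We use a lemma in the spirit of Holbrook's extension [5] of Rota's theorem. Its proof begins with Douglas's factorization argument [4].

**Lemma 4.** *Let $S$ and $X$ be bounded operators on $H$, and let $0<\theta<1$. Suppose that*
$$\|XSh\|\le\|Xh\|,\qquad\|Sh\|^2\le\theta^2\|h\|^2+\|Xh\|^2\qquad(h\in H).$$
*Then $S$ is similar to a contraction.*

*Proof.* The maps $Xh\mapsto XSh$ and $(\theta h,Xh)\mapsto Sh$ are well-defined contractions on linear subspaces of $H$ and $H\oplus H$. Extend them by continuity, and by zero on the orthogonal complements. This gives bounded operators $C,Q,L$ on $H$ with
$$XS=CX,\qquad S=Q+LX,\qquad\|C\|\le1,\qquad\|Q\|\le\theta .$$
Put $E=\sum_{n\ge0}Q^nLC^{*n}$, so that $E=L+QEC^*$. Put $J=I-EC^*X$. Then
$$JS-QJ=(L+QEC^*-EC^*C)X=E(I-C^*C)X .$$
Since $0\le I-C^*C\le I$, we have
$$\|(I-C^*C)Xh\|^2\le\langle(I-C^*C)Xh,Xh\rangle=\|Xh\|^2-\|XSh\|^2 .$$
The Cauchy–Schwarz inequality gives $(\theta a+b)^2\le a^2+b^2/(1-\theta^2)$ for real $a,b$. With $K=\|E\|^2/(1-\theta^2)$, it follows that
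$$\|JSh\|^2\le\big(\theta\|Jh\|+\|E\|\,\|(I-C^*C)Xh\|\big)^2\le\|Jh\|^2+K\big(\|Xh\|^2-\|XSh\|^2\big).$$
Thus $S$ does not increase the bounded quadratic form $\|Jh\|^2+K\|Xh\|^2$. This form defines an equivalent Hilbert norm, because $\|h\|\le\|Jh\|+\|E\|\|Xh\|$ and $\|E\|^2\le K$. ∎

*Proof of Theorem 2.* Again put $A=f[T]$, so that $T^*AT\le A$. Truncate as in Step 1, with $\varepsilon=f(1)/3$. This gives a real polynomial $p$ with $p(1)\ge\varepsilon$ and $p[T]\le A$. Write $p(1)=p(t)+(1-t)q(t)$ with $q$ a real polynomial, and put $Y=q[T]$. Then
$$A+Y-T^*YT\ge\varepsilon I. \tag{3}$$

Let $u>0$ satisfy $u\|Y\|\le\varepsilon/2$, and put $B=A+uY$. By (3),
$$R:=(1+u)B-T^*BT=(A-T^*AT)+u(A+Y-T^*YT)+u^2Y\ \ge\ \frac{u\varepsilon}2I .$$
Since $r(T)\le1$, telescoping gives
$$B=\sum_{n\ge0}(1+u)^{-n-1}T^{*n}RT^n\ \ge\ \frac{u\varepsilon}{2(1+u)}I .$$
So $B$ is positive and invertible. Letting $u\to0$ also shows that $A\ge0$.

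Now fix one such $u$, and choose $\theta\in(0,1)$ with $(1-\theta^2)B\le u\varepsilon I$. By (3),
$$B-T^*BT\ \ge\ u(Y-T^*YT)\ \ge\ u\varepsilon I-uA,$$
and hence $T^*BT\le\theta^2B+uA$. Together with $T^*AT\le A$, this says that
$$S=B^{1/2}TB^{-1/2},\qquad X=(uA)^{1/2}B^{-1/2}$$
satisfy the hypotheses of Lemma 4. Therefore $S$, and with it $T$, is similar to a contraction. ∎

**Sharpness.** Let $T$ be the Dirichlet shift, given on an orthonormal basis $(e_j)_{j\ge1}$ by $Te_j=\sqrt{(j+1)/j}\;e_{j+1}$. Then $T^{*n}T^n=I+nG$, where $Ge_j=e_j/j$. So $\|T^n\|^2=n+1$, which shows that $r(T)=1$ and that $T$ is not similar to a contraction.

For every real series $f$ with $\sum(k+1)|f_k|<\infty$, we have $\alpha[T]=-f(1)G$. Thus the implication in Theorem 2 fails for every such $f$ with $f(1)\le0$. In particular, for a real polynomial $f$, the conditions $r(T)\le1$ and $\alpha[T]\ge0$ force similarity to a contraction if and only if $f(1)>0$.

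## References

[1] L. Abadias, G. Bello and D. Yakubovich, *Functional models up to similarity and $a$-contractions*, Banach J. Math. Anal. 15 (2021), Paper 34; arXiv:2005.00075.

[2] G. Bello-Burguet and D. Yakubovich, *Operator inequalities implying similarity to a contraction*, Complex Anal. Oper. Theory 13 (2019), 1325–1360; arXiv:1711.05110. Numbering follows the arXiv version of November 2017.

[3] G. Cassier and L. Suciu, *Mapping theorems and similarity to contractions for classes of $A$-contractions*, in: Hot Topics in Operator Theory, Theta, Bucharest, 2008, 39–58.

[4] R. G. Douglas, *On majorization, factorization, and range inclusion of operators on Hilbert space*, Proc. Amer. Math. Soc. 17 (1966), 413–415.

[5] J. A. R. Holbrook, *Operators similar to contractions*, Acta Sci. Math. (Szeged) 34 (1973), 163–168.

[6] G. Pólya, *Über positive Darstellung von Polynomen*, Vierteljschr. Naturforsch. Ges. Zürich 73 (1928), 141–145.

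[7] G.-C. Rota, *On models for linear operators*, Comm. Pure Appl. Math. 13 (1960), 469–472.
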